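\documentclass[a4paper, 12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\title{Wild inertia groups of $p$-cyclic covers of the affine line, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. Lehr and Matignon showed that the wild inertia groups at infinity of the curves $W^p-W=f(X)$, $f\in k[X]$, of positive genus are exactly the extensions of an elementary abelian $p$-group by $\Z/p\Z$, and that these are exactly the subgroups of extraspecial groups which contain the center.

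We give a short proof of this theorem. The polynomial $f$ is obtained from a factor system of the extension by Lagrange interpolation, and one formula serves for all groups and all primes. The classification of extraspecial groups plays no role.
\end{abstract}

\section{Introduction}

Curves with an equation $W^p-W=f(X)$, where $f$ is a polynomial, occur in the stable reduction of $p$-cyclic covers of the $p$-adic projective line, and their automorphisms constrain the wild monodromy. This led Lehr and Matignon (\cite{LM1}, published as \cite{LM2}) to determine which groups can be the wild inertia group $G_{\infty,1}(f)$ at the point at infinity. They built on work of Stichtenoth \cite{St}. The purpose of this note is to simplify the proof of their answer.

The answer involves three classes of finite $p$-groups, taken up to isomorphism.
\begin{itemize}
\item[$C_1$:] the groups $G$ with a normal subgroup $N$ of order $p$ such that $G/N$ is elementary abelian (possibly trivial).
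\item[$C_2$:] the {\it saturated} subgroups of extraspecial groups $E$, i.e.\ the inverse images in $E$ of the $\F_p$-subspaces of $E/Z(E)$.
\item[$C_3$:] the groups $G_{\infty,1}(f)$, where $f\in Xk[X]$ has degree $>1$ and prime to $p$.
\end{itemize}
Degree $1$ is left out because it gives an infinite group.

\begin{theorem}[{\cite[Theorem 1.2]{LM1}}]\label{main}
One has $C_1=C_2=C_3$.
\end{theorem}

The main point is the inclusion $C_1\subset C_3$. We prove it in the following explicit form.

\begin{theorem}\label{explicit}
Let $G$ be a central extension of the additive group $V=\F_q\subset k$ by $\F_p$, with factor system $c:V\times V\to\F_p$. Put $S=X^q-X$ and $\theta=1-X^{q-1}$. The trivial group $V=\{0\}$ is allowed, with $q=1$, $S=X$ and $\theta=1$. Define
$$P_v(X)=\sum_{u\in V}c(u,v)\,\theta(X-u)\qquad (v\in V),$$
$$f(X)=S(X)^{p^2+p+1}-\sum_{v\in V}\theta(X+v)\bigl(P_v(X)^p-P_v(X)\bigr).$$
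Then

a) $G_{\infty,1}(f)\simeq G$, the subgroup $\F_p$ corresponding to the Galois group of the cover $W^p-W=f(X)$.

b) The conductor of this cover is $1+(p+1)|G|$.
\end{theorem}

Let us compare with the proof in \cite{LM1}, the only earlier one known to us (paragraph numbers refer to that version). There $G$ is first embedded in an extraspecial group, by separate cocycle computations for $p>2$ and $p=2$. Next, using the classification of extraspecial groups, three families of them are realized: one by the polynomials $X^{1+p^n}$, one by means of Witt vectors of length $2$, and, for $p=2$, one identified by a count of involutions. Finally each family is modified so as to cut the group down to $G$, with a further discussion for $p=3$.

Here $G$ is realized directly. Interpolation turns the cocycle identity into an identity of polynomials, which makes $G$ act on the curve (paragraph \ref{interp}). One differentiation shows that there are no other wild automorphisms (paragraph \ref{modif}). The equality $C_1=C_2$ is then independent of the rest, and follows from a semi-direct product (paragraph \ref{satur}). We use no result of \cite{LM1}; the only facts assumed on curves are the standard ones listed in section \ref{nota}. The bounds on $|G_{\infty,1}(f)|$ and the algorithm of \cite{LM1} are not treated.

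Several of the ideas have earlier sources. Paragraph \ref{interp} is a polynomial version of Witt's solution of central embedding problems in characteristic $p$ \cite{Wi}, combined with the usual proof of the additive Hilbert 90. Relations of the type \eqref{shift} below also underlie the description of Harbater--Katz--Gabber covers by Kontogeorgis and Tsouknidas \cite{KT}. The idea of removing automorphisms by adding a power of an additive polynomial comes from \cite[\S4.6]{LM1}, where the exponent $7$ is already used for $p=2$. The semi-direct product imitates the familiar construction of Heisenberg groups.

\section{Notations}\label{nota}

\begin{itemize}
\item The field $k$ is algebraically closed, of characteristic $p>0$. We write $\wp(h)=h^p-h$. This map is additive, and in a domain its kernel is $\F_p$.

\item Let $f\in k[X]$. Dropping the constant term and repeatedly replacing $aX^{pi}$ by $a^{1/p}X^i$, one gets a polynomial $\red(f)\in Xk[X]$ which is congruent to $f$ modulo $\wp(k[X])$ and has all its exponents prime to $p$. We always assume $\red(f)\neq0$. Its degree $m$ is the {\it conductor}.

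\item $C_f$ is the smooth projective curve defined by $\wp(W)=f(X)$. It has genus $(m-1)(p-1)/2$ and a single point $\infty$ above $X=\infty$. The Galois group of $k(X,W)/k(X)$ is generated by $\rho:W\mapsto W+1$. A change of variable $W\mapsto W+R(X)$ identifies $C_f$ with $C_{\red(f)}$.

\item $A=k[X,W]$ is the ring of functions on $C_f$ which are regular outside $\infty$. Its subring of $\rho$-invariants is $k[X]$. We denote by $d(h)$ the pole order of $h\in A$ at $\infty$, with $d(0)=-\infty$. Thus $d(h)>0$ if $h\notin k$, and $d(X)=p$. If $\deg f=m$, then $d(W)=m$.

\item $G_{\infty,1}(f)$ is the group of $k$-automorphisms of $C_f$ which fix $\infty$ and act trivially on the tangent line there. We view them as automorphisms of $A$. Such a $\sigma$ satisfies $d(\sigma h-h)<d(h)$ for every nonzero $h\in A$. Since $k^\times$ has no $p$-torsion, every automorphism of $p$-power order fixing $\infty$ lies in $G_{\infty,1}(f)$.

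\item $V(f)=\{y\in k\ |\ f(X+y)-f(X)\in\wp(k[X])\}$.

\item A finite $p$-group $E$ is {\it extraspecial} if $|Z(E)|=p$ and $E/Z(E)$ is elementary abelian and nontrivial.
\end{itemize}

\section{Review of the wild inertia group}

The results of this section go back to Stichtenoth \cite{St}; see also \cite[\S3]{LM1}. The proof below handles $m<p$ and $m>p$ together.

\begin{proposition}\label{shape}
The elements of $G_{\infty,1}(f)$ are exactly the substitutions
$$X\mapsto X+y,\qquad W\mapsto W+P(X),$$
where $y\in k$ and $P\in k[X]$ satisfy $f(X+y)-f(X)=\wp(P)$.
\end{proposition}

\begin{proof}
The statement is unaffected by a change of variable $W\mapsto W+R(X)$, so we may assume $\deg f=m$.

Such a substitution $\sigma$ is an automorphism of $A$, hence fixes $\infty$. As $\sigma^p$ fixes $X$, it is a power of $\rho$. So $\sigma^{p^2}=1$ and $\sigma\in G_{\infty,1}(f)$.

Conversely let $\sigma\in G_{\infty,1}(f)$. The elements $y=\sigma X-X$ and $P=\sigma W-W$ of $A$ satisfy
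$$d(y)<p,\qquad d(P)\leq m-1,\qquad \wp(P)=f(X+y)-f(X).$$
Expand the last expression in powers of $y$. Since $d(y)<d(X)$ and $\deg f'=m-1$, for $y\neq0$ the term $yf'(X)$ has strictly larger pole order than the others. Hence
$$d(y)+p(m-1)=d(\wp(P))\leq p(m-1),$$
and $y\in k$.

Now $\wp(P)$ is fixed by $\rho$, so $j=\rho P-P$ lies in $\F_p$. Then $P-jW$ is fixed by $\rho$, i.e.\ $P=jW+Q$ with $Q\in k[X]$. As $d(Q)\neq m=d(W)$, the bound $d(P)<m$ forces $j=0$.
\end{proof}

\begin{corollary}\label{sequence}
The map $\sigma\mapsto\sigma X-X$ gives an exact sequence
$$1\to\langle\rho\rangle\to G_{\infty,1}(f)\to V(f)\to0,$$
in which $\rho$ is central. If $m>1$, then $V(f)$ is finite. In particular $C_3\subset C_1$.
\end{corollary}

\begin{proof}
Only the finiteness needs an argument, and we follow \cite[\S4.1]{LM1}. Assume $f$ reduced and write $m-1=\ell p^s$ with $p\nmid\ell$. The additive map
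$$\sum_i h_iX^i\mapsto\sum_{j\geq0}(h_{\ell p^j})^{1/p^j}$$
takes the same value on $h$ and $h^p$, so it vanishes on $\wp(k[X])$. Write $f(X+Y)-f(X)=\sum_{i<m}a_i(Y)X^i$. Then every $y\in V(f)$ is a root of $\sum_{j=0}^s a_{\ell p^j}(Y)^{p^{s-j}}$. This polynomial is nonzero: its derivative $a_{m-1}'(Y)$ is $m$ times the leading coefficient of $f$.
\end{proof}

\section{Interpolation - Modification - Realization}

In paragraphs \ref{interp} and \ref{modif} we keep the notations of Theorem \ref{explicit}. Thus $G$ has a central element $z$ of order $p$, and representatives $g_v$ $(v\in V)$ of the cosets of $\langle z\rangle$ with
$$g_ug_v=g_{u+v}z^{c(u,v)}.$$
Associativity gives, for $x,u,v\in V$,
\begin{equation}\label{cocycle}
c(x,u)+c(x+u,v)=c(x,u+v)+c(u,v).
\end{equation}

\subsection{Interpolation of a factor system}\label{interp}

The polynomial $\theta$ takes the value $1$ at $0$ and vanishes on the rest of $V$. So $P_v$ is the polynomial of degree $<q$ with $P_v(x)=c(x,v)$ for all $x\in V$. Put
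$$f_0(X)=-\sum_{v\in V}\theta(X+v)\,\wp(P_v(X)).$$
Note that $\deg f_0\leq(p+1)(q-1)<p^2q$.

\begin{lemma}\label{identities}
For all $u,v\in V$,
\begin{align}
P_u(X)+P_v(X+u)&=P_{u+v}(X)+c(u,v),\label{law}\\
f_0(X+u)-f_0(X)&=\wp(P_u(X)).\label{shift}
\end{align}
\end{lemma}

\begin{proof}
The two sides of \eqref{law} have degree $<q$, and by \eqref{cocycle} they agree at the $q$ points of $V$. So they are equal. For the same reason $\sum_{v\in V}\theta(X+v)=1$.

Apply $\wp$ to \eqref{law}. The constant $c(u,v)\in\F_p$ disappears, and we get
\begin{align*}
f_0(X+u)&=-\sum_{v\in V}\theta(X+u+v)\bigl(\wp(P_{u+v}(X))-\wp(P_u(X))\bigr)\\
&=f_0(X)+\wp(P_u(X)).\qedhere
\end{align*}
\end{proof}

\subsection{Modification of the cover}\label{modif}

The polynomial of Theorem \ref{explicit} is $f=f_0+S^n$, where $n=p^2+p+1$. The reason for this exponent is that $n\equiv1\pmod p$ and $n-1=p(p+1)$. As $S'=\pm1$, this gives
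\begin{equation}\label{deriv}
f'=f_0'\pm(S^{p+1})^p.
\end{equation}
Moreover $n<p^3$, so that $(\deg f)/p=nq/p<p^2q$.

\begin{lemma}\label{noextra}
The conductor of $f$ is $1+p(p+1)q$, and $V(f)\subset V$.
\end{lemma}

\begin{proof}
By \eqref{deriv}, the largest exponent prime to $p$ in $f$ is $1+p(p+1)q$. The monomials whose exponent is divisible by $p$ contribute to $\red(f)$ only in degrees $\leq(\deg f)/p<p^2q$. This gives the conductor.

Suppose $f(X+y)-f(X)=P^p-P$ with $P\in k[X]$. Then $\deg P\leq(\deg f)/p<p^2q$. Put $s=S(y)$, so that $S(X+y)=S(X)+s$. Differentiating and using \eqref{deriv}, we find
$$-P'(X)=f_0'(X+y)-f_0'(X)\pm\bigl(sS^p+s^pS+s^{p+1}\bigr)^p.$$
If $s\neq0$, the last term has degree $p^2q$, while all the others have smaller degree. Hence $S(y)=0$, i.e.\ $y\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Since $|G|=pq$, part b) is contained in Lemma \ref{noextra}.

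The polynomial $S$ is invariant under translation by $V$, so \eqref{shift} also holds with $f$ in place of $f_0$. By Proposition \ref{shape}, for each $v\in V$ the formulas
$$\sigma_v(X)=X+v,\qquad\sigma_v(W)=W+P_v(X)$$
define an element of $G_{\infty,1}(f)$. By Lemma \ref{noextra} and Corollary \ref{sequence}, every element of $G_{\infty,1}(f)$ is uniquely of the form $\sigma_v\rho^a$ with $v\in V$ and $a\in\F_p$. Finally \eqref{law} gives
$$\sigma_u\sigma_v(W)=W+P_u(X)+P_v(X+u)=\sigma_{u+v}(W)+c(u,v),$$
that is, $\sigma_u\sigma_v=\sigma_{u+v}\rho^{c(u,v)}$. As $\rho$ is central, $g_vz^a\mapsto\sigma_v\rho^a$ is an isomorphism from $G$ onto $G_{\infty,1}(f)$.
\end{proof}

\subsection{Saturated subgroups and the main theorem}\label{satur}

Recall that a normal subgroup of order $p$ in a finite $p$-group is central.

\begin{proposition}\label{groups}
One has $C_1=C_2$.
\end{proposition}

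\begin{proof}
A saturated subgroup of $E$ lies in $C_1$, with $N=Z(E)$. Conversely let $G\in C_1$, put $V=G/N$, and write $\bar g$ for the class of $g\in G$. If $V$ is trivial, then $G$ is isomorphic to the center of a nonabelian group of order $p^3$.

Otherwise, let $V^*=\Hom(V,N)$ act on $G$ by the automorphisms $g\mapsto g\,\lambda(\bar g)$, $\lambda\in V^*$, and put
$$E=G\rtimes V^*.$$
The action is trivial on $N$ and on $G/N$. Hence $N\subset Z(E)$, and $E/N=V\times V^*$ is elementary abelian and nontrivial.

Let $g\lambda\in Z(E)$. It commutes with each $\mu\in V^*$, so $\mu(\bar g)=1$ for all $\mu$, and $g\in N$. Then $\lambda$ is central, so it acts trivially on $G$, and $\lambda=1$. Thus $Z(E)=N$, the group $E$ is extraspecial, and $G$ is the inverse image of $V\times\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $C_1=C_2$ by Proposition \ref{groups} and $C_3\subset C_1$ by Corollary \ref{sequence}. Let $G\in C_1$. Then $N$ is central and $G/N$ is trivial or isomorphic to the additive group of some $\F_q\subset k$, so Theorem \ref{explicit} applies. It gives $G\simeq G_{\infty,1}(f)=G_{\infty,1}(\red(f))$, where $\red(f)\in Xk[X]$ has degree $1+(p+1)|G|$. Hence $G\in C_3$.
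\end{proof}

\begin{remark} \rm
The theorem also describes the Sylow $p$-subgroups of the finite groups $\Aut_kC_f$ in genus $\geq2$, as in \cite{LM2}. Indeed $H=G_{\infty,1}(f)$ is such a subgroup, by the following standard argument. If it were not, some element of $p$-power order outside $H$ would normalize $H$. Since $\rho\in H$, the only fixed point of $H$ is $\infty$. That element would therefore fix $\infty$ and lie in $H$, a contradiction. The curves of Theorem \ref{explicit} have genus $(p^2-1)|G|/2\geq3$, so every group of $C_1$ occurs in this way.
\end{remark}

\subsection{Application}

The formula becomes very short for a bilinear factor system. Let $q=p^r>1$ and $c(u,v)=\Tr_{\F_q/\F_p}(uL(v))$, where $L\in\F_q[X]$ is additive of degree $<q$. Then $P_v=\sum_{0\leq i<r}(L(v)X)^{p^i}$, so $\wp(P_v)=L(v)S$. By interpolation $\sum_v\theta(X+v)L(v)=L(-X)=-L(X)$. Therefore
$$f=(X^q-X)^{p^2+p+1}+(X^q-X)L(X).$$

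Take $p=2$, $q=4$ and $\omega\in\F_4\setminus\F_2$. The element $g_v$ has order $4$ exactly when $\Tr(vL(v))=1$, and counting these $v$ identifies the group. For $f=(X^4+X)^7+(X^4+X)L(X)$ we obtain:
$$
\begin{array}{c|cccc}
L & 0 & \omega X^2+X & X & \omega X^2\\ \hline
\mbox{number of such } v & 0 & 1 & 2 & 3\\
G_{\infty,1}(f) & (\Z/2\Z)^3 & D_8 & \Z/4\Z\times\Z/2\Z & Q_8
\end{array}
$$
All four covers have conductor $25$, like the realizations of these groups found in \cite[\S4.7]{LM1}.

\end{document}
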